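\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\uCM}{\underline{CM}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oG}{\overline{G}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
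\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

\title[Extension-closed subcategories of 2-Calabi-Yau categories]
{Extension-closed subcategories of 2-Calabi-Yau categories with a
cluster tilting object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cluster category, cluster tilting object, extension-closed
subcategory, Frobenius category, Ptolemy diagram, thick subcategory,
torsion pair}

\subjclass[2020]{05A15, 13C14, 13F60, 16G20, 18G80}

\begin{abstract}
We prove that every extension-closed subcategory of a Hom-finite
2-Calabi-Yau triangulated category with a cluster tilting object is
Frobenius. This classifies all such subcategories, functorially finite or
not, by rigid objects and thick subcategories of Iyama-Yoshino reductions.
We also prove that the extension closure of any object is its double
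Ext-orthogonal. The classification is made explicit for the cluster
categories of all acyclic quivers, and for a family of hypersurface
singularities we count the subcategories by a generating function.
\end{abstract}

\maketitle

\section{Introduction}

Torsion pairs in triangulated categories were defined by Iyama and Yoshino
\cite{IY}. Their first halves, the torsion classes, are characterized by two
properties: they are closed under extensions, and they are contravariantly
finite. This paper is about the first property on its own, in the
triangulated categories which arise in cluster theory.

The study of torsion pairs in cluster categories \cite{BMRRT} began with
categories whose indecomposable objects are arcs, and in which $\Ext^1$
detects crossings. Ng \cite{Ng} treated type $A_\infty$. Holm, J\o rgensen
and Rubey treated type $A_n$, cluster tubes and type $D_n$ in
\cite{HJR-A,HJR-T,HJR-D}, and Zhang, Zhou and Zhu \cite{ZZZ} treated
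unpunctured surfaces. In types $A_n$ and $D_n$ three conditions on a set of
arcs $\sX$ turn out to agree. The first is that $\sX$ is a torsion class. The
second is the equation $\sX=\nc\nc\sX$, where $\nc\sX$ consists of the arcs
crossing no arc of $\sX$. The third is that $\sX$ is a Ptolemy diagram, a
combinatorial counterpart of being closed under extensions.

All three conditions make sense in any Hom-finite 2-Calabi-Yau triangulated
category $\C$ with a cluster tilting object, if we set
\[
 \nc\sX=\{\,Y\in\C\mid \Ext^1(X,Y)=0\text{ for each }X\in\sX\,\}.
\]
The first one is well understood. Zhou and Zhu \cite{ZZ} showed that torsion
classes correspond to pairs consisting of a rigid object $I$ and a direct
factor of the Iyama-Yoshino reduction $\C_I$. Their argument, like the
subfactor constructions of \cite{BIRS} and the recent Frobenius criterion of
Cummings and Nkansah \cite{CN}, starts from approximations. For the other two
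conditions no approximations are available, and they really are weaker: a tube
in the cluster category of the Kronecker quiver satisfies both and is not a
torsion class. Classifications without approximations are known in special
situations, such as thick subcategories over hypersurfaces \cite{Takahashi}
and extension-closed subcategories over hypersurfaces of finite or countable
Cohen-Macaulay type \cite{IT}.

Our first main result describes every extension-closed subcategory of every
such $\C$. Subcategories are always assumed to be closed under direct sums and
direct summands.

\begin{Theorem}\label{thm:A}
Each extension-closed subcategory $\sX$ of $\C$ has enough $\Ext$-projective
and enough $\Ext$-injective objects, and both form the subcategory $\add I$
for a basic rigid object $I$. The assignment $\sX\mapsto(I,\sX/[I])$ is a
bijection from the extension-closed subcategories of $\C$ to the pairs
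consisting of a basic rigid object $I$ and a thick subcategory of $\C_I$.
\end{Theorem}

In particular, an extension-closed subcategory which is stable under the
suspension is thick. Another consequence is that if $\Ext^i(X,Y)$ vanishes for
all large $i$, then it vanishes for all $i\in\mathbb{Z}$.

Our second main result identifies closure under extensions with closure under
$\nc\nc$. It is the general form of the equivalence between the second and
third condition above.

\begin{Theorem}\label{thm:B}
For each object $Y$ of $\C$, the smallest extension-closed subcategory
containing $Y$ is $\nc\nc Y$.
\end{Theorem}

For the cluster category of an arbitrary acyclic quiver we determine the thick
subcategories in Theorem \ref{thm:A}. The outcome is a complete list of
extension-closed subcategories, in which the only ones that are not torsion
classes come from tubes; see Theorem \ref{thm:acyclic}. We also obtain an
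enumeration for singularities that need not have finite or countable
Cohen-Macaulay type (the notation is explained in Section \ref{sec:counting}).

\begin{Theorem}\label{thm:C}
Let $R=k[[x,y,u,v]]/(uv-f_1\cdots f_n)$, where the $f_i$ define distinct
smooth plane branches. The number $e_n$ of extension-closed subcategories of
$\uCM R$ depends only on $n$. With $e_0=1$,
\[
 \sum_{n\ge0}e_n\frac{z^n}{n!}=\frac{1}{3+z-2e^z}
 =1+z+4\frac{z^2}{2!}+20\frac{z^3}{3!}+138\frac{z^4}{4!}
 +1182\frac{z^5}{5!}+\cdots.
\]
\end{Theorem}

The difficulty in Theorem \ref{thm:A} is to produce an $\Ext$-injective object
at all. We form universal extensions repeatedly and prove that the process
stops. For this we attach to $\sX$ a wide subcategory of modules over a
2-Calabi-Yau tilted algebra, and filter it by a stability condition. The
unstable parts have bounded Loewy length, and the semistable parts that matter
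have injective envelopes which behave like Pr\"ufer modules. The tools we
borrow are the calculus of projective presentations \cite{Palu,DF}, stability
and its torsion pairs \cite{King,BKT}, and, for Theorem \ref{thm:B}, a theorem
of Fei \cite{Fei} on general presentations. Wide subcategories have been
related to subcategories of two-term complexes by Garcia \cite{Garcia}.

Section \ref{sec:background} collects the background, and Section
\ref{sec:wide} constructs and studies the wide subcategory. Theorem
\ref{thm:A} is proved in Section \ref{sec:classification} and Theorem
\ref{thm:B} in Section \ref{sec:nc}. Acyclic quivers are the subject of Section
\ref{sec:acyclic}, and Section \ref{sec:counting} contains the enumeration.

\section{Cluster tilting objects and projective presentations}
\label{sec:background}

This section fixes the setting and recalls how extensions in $\C$ are computed
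by modules.

Let $k$ be an algebraically closed field and $D=\Hom_k(-,k)$. We write
$\hom$ for $\dim_k\Hom$. Throughout, $\C$ is a $k$-linear Hom-finite
Krull-Schmidt triangulated category with suspension $\Sigma$. We put
$\Ext^i(X,Y)=\Hom(X,\Sigma^iY)$, and assume that there are bifunctorial
isomorphisms $\Ext^1(X,Y)\cong D\Ext^1(Y,X)$. We also fix a \emph{cluster
tilting object} $T$, that is, an object with $\nc T=\add T$.

A subcategory $\sX$ is \emph{extension-closed} if $Z\in\sX$ for each triangle
$Y\to Z\to X\to\Sigma Y$ with $X,Y\in\sX$. It is \emph{thick} if in addition
$\Sigma\sX=\sX$. The smallest extension-closed subcategory containing $Y$ is
denoted by $\langle Y\rangle$, and subcategories of this form are called
\emph{finitely generated}. The \emph{core} of $\sX$ is $\sX\cap\nc\sX$. By the
Calabi-Yau property it consists of the $\Ext$-projective objects of $\sX$, and
also of the $\Ext$-injective ones. An \emph{inflation} is a morphism of $\sX$
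whose cone lies in $\sX$. By the octahedral axiom, inflations are closed under
composition.

\subsection{Presentations}
Let $\Lambda=\End(T)$, let $\fmod\Lambda$ be the category of
finite dimensional modules, and let $\nu$ be the Nakayama functor. Put
\[
 F=\Hom(T,-),\qquad G=\Hom(T,\Sigma-).
\]
By \cite[Section 2]{KR}, the functor $F:\C\to\fmod\Lambda$ is full and dense,
it is bijective on morphisms starting in $\add T$, and each $X\in\C$ lies in a
triangle $T_1\to T_0\to X\to\Sigma T_1$ with $T_i\in\add T$. Put $P_i^X=FT_i$.
Since $F\Sigma^2T_i\cong\nu P_i^X$, we get exact sequences
\[
 P_1^X\to P_0^X\to FX\to0,\qquad 0\to GX\to\nu P_1^X\to\nu P_0^X .
\]
Each morphism $h$ of $\C$ lifts to a morphism of such triangles, and the lift
induces $Fh$ and $Gh$.

For a module $L$, let $E(X,L)$ be the cokernel of
$\Hom(P_0^X,L)\to\Hom(P_1^X,L)$. Then
\begin{equation}\label{eq:E}
 \Ext^1_\Lambda(FX,L)\subseteq E(X,L)\cong D\Hom(L,GX).
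\end{equation}
A short exact sequence $0\to L\to M\to N\to0$ gives an exact sequence
\begin{multline}\label{eq:six}
 0\to\Hom(FX,L)\to\Hom(FX,M)\to\Hom(FX,N)\\
 \to E(X,L)\to E(X,M)\to E(X,N)\to0.
\end{multline}
Applying $\Hom(-,\Sigma Y)$ to the triangle of $X$ gives an exact sequence
\begin{equation}\label{eq:ext}
 0\to E(X,FY)\to\Ext^1(X,Y)\xrightarrow{F}\Hom(FX,GY)\to0 .
\end{equation}
All these maps are natural in all variables. Finally, the \emph{weight}
\[
 \theta_X(L)=\hom(P_0^X,L)-\hom(P_1^X,L)=\hom(FX,L)-\hom(L,GX)
\]
is a linear form on the Grothendieck group $K_0(\fmod\Lambda)$.

The setting is self-dual. If we pass to $\C^{\mathrm{op}}$ with cluster tilting
object $\Sigma T$, then $F$ and $G$ are replaced by $DG$ and $DF$, and weights
change sign. The word `dually' refers to this symmetry.

\begin{Lemma}\label{lem:ghost}
Let $p:FY\to L$ be surjective and let $o\in E(X,L)$. There is a triangle
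$Y\to Z\xrightarrow{b}X\to\Sigma Y$ such that $Fb$ is surjective, $E(b,L)$
sends $o$ to zero, and $E(b,N)$ is injective whenever $\Hom(FY,N)=0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:six} we can lift $o$ to $\eta\in E(X,FY)\subseteq\Ext^1(X,Y)$.
Take the triangle with connecting morphism $\eta$. The first two claims follow
from $F\eta=0$ and $\eta b=0$. For the third, write $N=FU$ and let
$\zeta\in E(X,N)\subseteq\Ext^1(X,U)$ satisfy $\zeta b=0$. Then
$\zeta=\Sigma g\circ\eta$ for some $g:Y\to U$. Hence $\zeta=E(X,Fg)(\eta)$,
and this is zero because $Fg=0$.
\end{proof}

\subsection{Reduction}\label{sub:reduction}
An object $I$ is \emph{rigid} if $\Ext^1(I,I)=0$. Each rigid object is a summand
of a cluster tilting object, and all basic cluster tilting objects have the
same number of indecomposable summands \cite[Section 4]{AIR}. So the core of
any subcategory is $\add I$ for a basic rigid object $I$.

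Let $\C_I=(\nc I)/[I]$ be the quotient by the morphisms which factor through
$\add I$. By \cite[Section 4]{IY} this is again a 2-Calabi-Yau triangulated
category with a cluster tilting object. Its suspension sends $X$ to the cone of
a left $\add I$-approximation of $X$. Up to isomorphism, its triangles come
from the triangles of $\C$ whose first three terms are in $\nc I$. For objects
of $\nc I$, the spaces $\Ext^1$ in $\C$ and in $\C_I$ agree.

\section{The wide subcategory of an extension-closed subcategory}
\label{sec:wide}

In this section $\sX$ is an extension-closed subcategory of $\C$. We attach an
abelian category to it and study weights on that category. Recall that a
subcategory of $\fmod\Lambda$ is \emph{wide} if it is closed under kernels,
cokernels and extensions.

\begin{Definition}
Let $\T$ consist of the quotients of the modules $FX$ with $X\in\sX$, and let
$\F$ consist of the submodules of the modules $GX$ with $X\in\sX$. We put
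$\W=\W(\sX)=\T\cap\F$.
\end{Definition}

As $F$ is full, $\W$ consists of the images of the maps $F\xi$, where
$\xi\in\Ext^1(X,Y)$ and $X,Y\in\sX$.

\begin{Lemma}\label{lem:wide}
$\T$ is a torsion class, $\F$ is a torsion-free class, and $\W$ is wide.
\end{Lemma}

\begin{proof}
Let $0\to L\to M\to N\to0$ be exact, and let $p:FY\to L$ and $q:FX\to N$ be
surjections with $X,Y\in\sX$. Apply Lemma \ref{lem:ghost} to the image of $q$
in $E(X,L)$. We get $b:Z\to X$ with $Z\in\sX$ such that $q\circ Fb$ is
surjective and lifts to $M$. So $M$ is a quotient of $FY\oplus FZ$. Thus $\T$
is closed under extensions, and dually so is $\F$.

Let $f:L\to L'$ be a map in $\W$. Choose a surjection $FX\to L$ and an
injection $L'\to GY$ with $X,Y\in\sX$. The composite $FX\to GY$ is $F\xi$ for
some $\xi$, and the triangle $Y\to Z\to X\xrightarrow{\xi}\Sigma Y$ gives an
exact sequence $FZ\to FX\to GY\to GZ$ with $Z\in\sX$. Hence $\Ker f\subseteq L$
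is a quotient of $FZ$, and the quotient $\Coker f$ of $L'$ embeds in $GZ$. Both
lie in $\W$.
\end{proof}

From now on the words subobject, simple, socle, radical and Loewy length refer
to the abelian category $\W$, unless another category is named. The word
submodule keeps its usual meaning.

For any $X\in\C$, let $\oF X$ be the largest quotient of $FX$ in $\F$, and let
$\oG X$ be the largest submodule of $GX$ in $\T$. These are functorial in $X$,
and they lie in $\W$ if $X\in\sX$. The kernel of $FX\to\oF X$ has no non-zero
map to $\F$, and $GX/\oG X$ receives no non-zero map from $\T$.

\begin{Lemma}\label{lem:kill}
Let $X\xrightarrow{h_0}X_1\xrightarrow{h_1}X_2$ be morphisms in $\C$ with
$\oG h_0=0$ and $\oF h_1=0$. Then $\Ext^1(h_1h_0,Y)=0$ and
$\Ext^1(Y,h_1h_0)=0$ for each $Y\in\sX$.
\end{Lemma}

\begin{proof}
Let $\xi\in\Ext^1(X_2,Y)$. The map $F\xi$ factors through $\oF X_2$, so
$F(\xi h_1)=0$. By \eqref{eq:ext} we have $\xi h_1\in E(X_1,FY)$. Every map
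$FY\to GX$ has its image in $\oG X$, so $E(h_0,FY)=0$ by \eqref{eq:E}. Hence
$\xi h_1h_0=0$. The second claim follows by the Calabi-Yau property.
\end{proof}

\begin{Lemma}\label{lem:simples}
If $\sX$ is finitely generated, then $\W$ has only finitely many simple
objects.
\end{Lemma}

\begin{proof}
Each simple object is a quotient of some $\oF X$ with $X\in\sX$. So it suffices
to show, for a triangle $Y\to Z\to X\xrightarrow{\xi}\Sigma Y$ with
$X,Y\in\sX$, that each composition factor of $\oF Z$ occurs in $\oF Y$ or in
$\oF X$.

Let $Q\in\W$ be the cokernel of $\oF Y\to\oF Z$. The surjection $FZ\to Q$
factors through $\Coker(FY\to FZ)=\Ker F\xi$. This module contains the kernel
of $FX\to\oF X$, which has no non-zero map to $Q$. Hence $Q$ is a quotient of
$\Ker(\oF X\to\oG Y)$, a subobject of $\oF X$.
\end{proof}

\subsection{The filtration given by a tuple of weights}
Choose $Z_1,\dots,Z_r\in\sX$ and put $\theta=(\theta_{Z_1},\dots,\theta_{Z_r})$.
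This is an additive function with values in $\mathbb{Z}^r$, which we order
lexicographically. Define subcategories of $\W$ by
\begin{align*}
 \W^+&=\{L\mid \theta>0\text{ on each non-zero quotient object of }L\},\\
 \W^0&=\{L\mid \theta(L)=0\text{ and }\theta\le0\text{ on each subobject of }L\},\\
 \W^-&=\{L\mid \theta<0\text{ on each non-zero subobject of }L\}.
\end{align*}
The following facts are standard; compare \cite{King,BKT}. The subcategory
$\W^0$ is wide, and there are no non-zero maps from one of the three
subcategories to a later one. For $L\in\W$, the subobjects on which $\theta$ is
maximal are closed under sums and intersections. Let $L^+$ be the smallest and
$L^{\ge}$ the largest of them. Then
\[
 L^+\in\W^+,\qquad L^0:=L^{\ge}/L^+\in\W^0,\qquad L^-:=L/L^{\ge}\in\W^-,
\]
and these objects are functorial in $L$.

\begin{Lemma}\label{lem:bounded}
If $\sX$ is finitely generated, then there is an integer $c$ such that all
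objects of $\W^+$ and of $\W^-$ have Loewy length at most $c$.
\end{Lemma}

\begin{proof}
Let $S$ be simple. If $U\in\W$ has socle $S$, then
$\theta_{Z_i}(U)\le\hom(\oF Z_i,U)$, and this is at most the length of
$\oF Z_i$. So among the objects with socle $S$ there is one, $U_S$ say, on which
$\theta$ is maximal.

Let $U\in\W^+$ have socle $S$. We can embed $U$ and $U_S$ in a common object
with socle $S$: form their pushout over $S$, and factor out a subobject which
is maximal among those not containing $S$. Then
\[
 \theta(U_S)\ge\theta(U+U_S)=\theta(U_S)+\theta\big(U/(U\cap U_S)\big),
\]
which forces $U\subseteq U_S$. Each object of $\W^+$ embeds in a direct sum of
quotients of itself with simple socle, and these quotients lie in $\W^+$. Lemma
\ref{lem:simples} now gives the bound for $\W^+$. The case of $\W^-$ is dual.
\end{proof}

We call $\theta$ \emph{spanning} if each $\theta_X$ with $X\in\sX$ is a rational
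linear combination of the $\theta_{Z_i}$. Spanning tuples exist because
$K_0(\fmod\Lambda)$ has finite rank.

\begin{Lemma}\label{lem:square}
Let $\theta$ be spanning, let $Y\in\sX$ and put $K=(\oG Y)^0$. Then
\[
 \dim\Ext^1_\Lambda(L,K)\le\hom(L,K)\qquad\text{for each }L\in\W^0 .
\]
\end{Lemma}

\begin{proof}
Put $U=(\oG Y)^+$ and $M=GY/U$. Choose $X\in\sX$ and $\xi:X\to\Sigma Y$ such
that $F\xi$ has image $U$, and form a triangle
$Y\to Z\xrightarrow{b}X\xrightarrow{\xi}\Sigma Y$. Then $Z\in\sX$, and we have
$\Coker Fb\cong U$ and $\Ker Gb\cong M$. The mapping cone of a lift of $b$ is a
complex of projective modules
\[
 P_1^Z\xrightarrow{\;\alpha\;}P_0^Z\oplus P_1^X\xrightarrow{\;\beta\;}P_0^X
 \qquad\text{with}\qquad \Coker\beta\cong U,\quad \Ker\nu\alpha\cong M .
\]
Apply $\Hom(L,\nu-)\cong D\Hom(-,L)$, and call the three cohomology spaces
$H^0,H^1,H^2$. Then $H^0=\Hom(L,M)$ and $H^2=D\Hom(U,L)=0$. Since $\nu P_1^Z$
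is injective, $\Ext^1_\Lambda(L,M)$ embeds in $H^1$. The Euler characteristic
is $\theta_X(L)-\theta_Z(L)$, which is zero because $\theta$ is spanning and
$\theta(L)=0$. Therefore
\[
 \dim\Ext^1_\Lambda(L,M)\le\dim H^1=\dim H^0=\hom(L,M).
\]
The module $M/K$ has a filtration with factors $(\oG Y)^-$ and $GY/\oG Y$, so
$\Hom(L,M/K)=0$. Thus $\Hom(L,K)=\Hom(L,M)$, and $\Ext^1_\Lambda(L,K)$ embeds
in $\Ext^1_\Lambda(L,M)$.
\end{proof}

\section{Classification of extension-closed subcategories}
\label{sec:classification}

The goal of this section is the following precise form of Theorem \ref{thm:A}.

\begin{Theorem}\label{thm:main}
Let $\sX$ be an extension-closed subcategory of $\C$ with core $\add I$, where
$I$ is basic.
\begin{enumerate}
\item[(a)] Each $X\in\sX$ lies in triangles
\[
 X\to I'\to X'\to\Sigma X\qquad\text{and}\qquad X''\to I''\to X\to\Sigma X''
\]
with $I',I''\in\add I$ and $X',X''\in\sX$.
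\item[(b)] The subcategory $\sD=\sX/[I]$ of $\C_I$ is thick. The assignment
$\sX\mapsto(I,\sD)$ is a bijection onto the pairs consisting of a basic rigid
object $I$, up to isomorphism, and a thick subcategory of $\C_I$.
\item[(c)] If $\sX$ corresponds to $(I,\sD)$, then $\nc\sX$ corresponds to
$(I,\nc\sD)$.
\end{enumerate}
\end{Theorem}

By \cite{ZZ}, the torsion classes are those $\sX$ for which $\sD$ is a direct
factor, meaning that $\C_I=\sD\oplus\nc\sD$. We record two consequences of the
theorem and two examples, and then turn to the proof.

\begin{Corollary}\label{cor:thick}
\begin{enumerate}
\item[(a)] An extension-closed subcategory $\sX$ with $\Sigma\sX\subseteq\sX$ or
$\Sigma^{-1}\sX\subseteq\sX$ is thick.
\item[(b)] If $\Ext^i(X,Y)=0$ for all $i\ge i_0$, then $\Ext^i(X,Y)=0$ for all
$i\in\mathbb{Z}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) We have $\End(I)=\Ext^1(\Sigma I,I)=\Ext^1(I,\Sigma^{-1}I)$, so $I=0$ in
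both cases.

(b) The objects $X'$ with $\Ext^i(X',Y)=0$ for all $i\ge i_0$ form an
extension-closed subcategory which is stable under $\Sigma^{-1}$. By (a) it
contains all shifts of $X$.
\end{proof}

For instance, let $R$ be a complete Gorenstein isolated singularity of dimension
three over $k$ with a cluster tilting module. Then (b) shows that
$\Ext_R^i(M,N)=0$ for $i\gg0$ implies $\Ext_R^i(M,N)=0$ for $i>0$, for all
maximal Cohen-Macaulay modules $M$ and $N$. This property fails for general
Gorenstein rings \cite{JS}.

\begin{Example}
A cluster tilting subcategory cannot replace the object $T$. The cluster
category of type $A_\infty$ has such subcategories, but it also has t-structures
whose aisles are not thick \cite{Ng}. The Calabi-Yau dimension matters as well.
For $d\ge3$, a tube of Kronecker modules is extension-closed in the
$d$-Calabi-Yau cluster category of the Kronecker quiver. It is not thick, and it
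has no non-zero $\Ext$-projective object.
\end{Example}

The proof of Theorem \ref{thm:main} rests on a statement about direct systems of
modules.

\begin{Definition}
A sequence $A_0\to A_1\to\cdots$ in a wide subcategory $\V$ is
\emph{negligible in $\V$} if, for each $L\in\V$ and each $n$, there is an $m>n$
such that $A_n\to A_m$ induces zero on both $\Hom(-,L)$ and
$\Ext^1_\Lambda(-,L)$.
\end{Definition}

\begin{Lemma}\label{lem:pruefer}
Let $(A_n)$ be negligible in $\V$. Let $K\in\V$ satisfy
$\dim\Ext^1_\Lambda(S,K)\le\hom(S,K)$ for each simple object $S$ of $\V$. Given
$n$, choose $m$ such that the kernel of $A_n\to A_m$ is as large as possible.
Then each composite $A_n\to A_m\to K$ is zero.
\end{Lemma}

\begin{proof}
We work in the Ind-completion of $\V$. This is a locally finite Grothendieck
category whose objects of finite length are those of $\V$, and it has injective
envelopes \cite[Chapter II]{Gabriel62}. Socles and Loewy lengths are taken in
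this category. Let $J$ be the injective envelope of $K$, and let $A_\infty$ be
the colimit of the sequence. The image of $A_n$ in $A_m$ embeds in $A_\infty$.
Since $J$ is injective, it suffices to prove that $\Hom(A_\infty,J)=0$.

For simple $S$ we have $\Hom(S,J)=\Hom(S,K)$ and
$\Hom(S,J/K)\cong\Ext^1_\Lambda(S,K)$. By the hypothesis, $\soc(J/K)$ embeds in
$J$, and hence so does $J/K$. We obtain an endomorphism $\phi$ of $J$ with kernel
$K$. As $\phi$ kills $\soc J$, the power $\phi^s$ kills each subobject of Loewy
length at most $s$. So $J$ is the union of the subobjects $K_s=\Ker\phi^s$.

The map $\phi$ induces monomorphisms $K_{s+1}/K_s\to K_s/K_{s-1}$. Thus each
$K_s$ has finite length, and there is an $a$ such that these monomorphisms are
isomorphisms for $s>a$. It follows that $\phi$ induces an epimorphism of
$J'=J/K_a$ onto itself. Moreover, $\phi^a$ embeds $J'$ in $J$ and commutes with
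$\phi$. So $\phi^s$ also kills each subobject of $J'$ of Loewy length at most
$s$.

Let $g:A_\infty\to J'$ be a map, with restrictions $g_i:A_i\to J'$. Fix $i$, let
$s$ be the Loewy length of $A_i$, and consider the exact sequence
\[
 0\to K_{a+s}/K_a\to J'\xrightarrow{\;\phi^s\;}J'\to0 .
\]
Its first term lies in $\V$. For large $j$, the obstruction to lifting $g_j$
through $\phi^s$ vanishes after restriction to $A_i$, because the sequence is
negligible. Hence $g_i=\phi^sg'$ for some $g':A_i\to J'$, and so $g_i=0$.

Therefore each map $A_\infty\to J$ has its image in $K_a\in\V$. Using once more
that the sequence is negligible, we see that such a map is zero.
\end{proof}

\begin{Proposition}\label{prop:negligible}
Let $\sX$ be finitely generated and let $(A_n)$ be negligible in $\W$. Then
$A_0\to A_m$ is zero for some $m$.
\end{Proposition}

\begin{proof}
Choose a spanning tuple $\theta$, and let $c$ be as in Lemma \ref{lem:bounded}.
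Apply the definition of negligibility to the sum of the finitely many simple
objects. It shows that each $A_n$ maps into $\rad A_m$ for some $m>n$. After
passing to a subsequence which starts with $A_0$, we may assume that $A_n$ maps
into $\rad^cA_{n+1}$ for all $n$. Note that
$\rad^cA_{n+1}\subseteq A_{n+1}^{\ge}$.

The map $A_n^{\ge}\to A_{n+1}^{\ge}$ now factors through $A_n$, and
$A_n\to A_{n+1}$ factors through $A_{n+1}^{\ge}$. Hence $(A_n^{\ge})$ is
negligible in $\W$. For $L\in\W^0$ we have $\Hom(A_n^+,L)=0$, so
\[
 \Hom(A_n^0,L)=\Hom(A_n^{\ge},L),\qquad
 \Ext^1_\Lambda(A_n^0,L)\subseteq\Ext^1_\Lambda(A_n^{\ge},L).
\]
Thus $(A_n^0)$ is negligible in $\W^0$.

Choose $m\ge2$ such that the kernel of $A_2^0\to A_m^0$ is as large as possible,
and embed $A_m$ in $L=\oG Y$ for some $Y\in\sX$. By Lemmas \ref{lem:square} and
\ref{lem:pruefer}, the composite $A_2^0\to A_m^0\to L^0$ is zero. So $A_2^{\ge}$
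maps into $L^+$, and hence so does $A_1$. Then $A_0$ maps into
$\rad^cL^+=0$.
\end{proof}

The last preparation reduces the theorem to finitely generated subcategories.

\begin{Lemma}\label{lem:fg}
Let $\sX$ be extension-closed and let $X\in\sX$. There is a $Y\in\sX$ such that
$X\in\langle Y\rangle$ and the core of $\langle Y\rangle$ is contained in the
core of $\sX$.
\end{Lemma}

\begin{proof}
Among the objects of $\sX$ with $X$ as a summand, choose $Y$ such that the
subspace $V$ of $K_0(\fmod\Lambda)\otimes\mathbb{Q}$ spanned by
$\W(\langle Y\rangle)$ has maximal dimension. Each object of $\W(\sX)$ lies in
$\W(\langle Y\oplus Y'\rangle)$ for some $Y'\in\sX$, so its class lies in $V$.

Let $I$ be in the core of $\langle Y\rangle$. By \eqref{eq:ext}, each
$L\in\W(\langle Y\rangle)$ satisfies $\Hom(FI,L)=0=\Hom(L,GI)$. Hence $\theta_I$
vanishes on $V$, and therefore on $\W(\sX)$.

Let $Y'\in\sX$, and let $N\in\W(\sX)$ be the image of a map $FI\to GY'$. As
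$\Hom(FI,GI)=0$, we have $\Hom(N,GI)=0$. So $\hom(FI,N)=\theta_I(N)=0$, which
gives $N=0$. Thus $\Hom(FI,GY')=0$, and dually $\Hom(FY',GI)=0$. Now
$\Ext^1(I,Y')=0$ by \eqref{eq:E} and \eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By duality it is enough to construct the first triangle. By Lemma
\ref{lem:fg} we may assume that $\sX$ is finitely generated. By Lemma
\ref{lem:simples} there is a $Y\in\sX$ such that each simple object of $\W$
embeds in $GY$.

Starting from $X_0=X$, we construct inflations $h_n:X_n\to X_{n+1}$. Given $X_n$,
choose $Y'\in\sX$ such that $\oG X_n$ is a quotient of $FY'$. Complete a right
$\add(Y\oplus Y')$-approximation $Y_n\to\Sigma X_n$ to a triangle
\[
 X_n\xrightarrow{\;h_n\;}X_{n+1}\to Y_n\to\Sigma X_n .
\]
Then $\Ext^1(Y',h_n)=0$, so $\oG h_n=0$ by \eqref{eq:ext}. We also have
$\Ext^1(Y,h_n)=0$. By the Calabi-Yau property and \eqref{eq:ext} this gives
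$\Hom(Fh_n,GY)=0$, so $\oF h_n$ has its image in $\rad\oF X_{n+1}$.

Let $L\in\W$. The last statement shows that any sufficiently long composite of
the maps $\oF h_n$ induces zero on $\Hom(-,L)$. Since the kernel of
$FX_n\to\oF X_n$ has no non-zero map to $L$, there are natural inclusions
\[
 \Ext^1_\Lambda(\oF X_n,L)\subseteq\Ext^1_\Lambda(FX_n,L)\subseteq E(X_n,L).
\]
Here $E(h_n,L)=0$, by \eqref{eq:E} and $\oG h_n=0$. So the sequence
$\oF X_1\to\oF X_2\to\cdots$ is negligible in $\W$. By Proposition
\ref{prop:negligible} we have $\oF(h_m\cdots h_1)=0$ for some $m$. Lemma
\ref{lem:kill} shows that the inflation $h=h_m\cdots h_1h_0:X\to Z$, where
$Z=X_{m+1}$, satisfies $\Ext^1(\sX,h)=0$.

In the same way there is an inflation $h':Z\to Z'$ with $\Ext^1(\sX,h')=0$. The
condition on $h$ implies that $h$ factors through every inflation starting in
$X$. So $h=gh'h$ for some $g:Z'\to Z$. The endomorphism $u=gh'$ of $Z$ satisfies
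$uh=h$ and $\Ext^1(\sX,u)=0$. By Fitting's lemma, $Z=I'\oplus Z''$, where $u$ is
invertible on $I'$ and nilpotent on $Z''$. It follows that $\Ext^1(\sX,I')=0$, so
$I'\in\add I$. It also follows that $h$ has zero component in $Z''$. Hence the
cone of $X\to I'$ is a summand of the cone of $h$, and it lies in $\sX$.

(b) We have $\add I\subseteq\sX\subseteq\nc I$, so $\sX$ is the preimage of
$\sD$. The morphisms $X\to I'$ and $I''\to X$ in (a) are $\add I$-approximations,
because $\Ext^1(X',I)=0=\Ext^1(I,X'')$. By Subsection \ref{sub:reduction}, the
subcategory $\sD$ is therefore closed under the suspension of $\C_I$, its
inverse, and extensions.

Conversely, let $I$ be rigid and let $\sD\subseteq\C_I$ be thick. Its preimage in
$\nc I$ is extension-closed. The core of $\sD$ is zero, as in the proof of
Corollary \ref{cor:thick}(a), so the core of the preimage is $\add I$.

(c) We have $\nc\sX\subseteq\nc I$, and $\Ext^1$ is unchanged by the reduction.
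So $\nc\sX$ is the preimage of $\nc\sD$, which is thick.
\end{proof}

\section{Extension closures and the operator $\nc$}
\label{sec:nc}

This section is devoted to Theorem \ref{thm:B}, which we restate.

\begin{Theorem}\label{thm:ncnc}
For each $Y\in\C$ we have $\langle Y\rangle=\nc\nc Y$.
\end{Theorem}

Since $\nc\nc Y$ is always extension-closed, this gives a Ptolemy condition which
is valid in any $\C$.

\begin{Corollary}
A subcategory $\sX$ is extension-closed if and only if $\nc\nc Y\subseteq\sX$ for
each $Y\in\sX$.\qed
\end{Corollary}

To prove the theorem we have to construct enough objects in $\nc Y$. They will
appear as summands of objects with suitable weights. In the preparations below,
$\sX$ is a \emph{thick} subcategory and $\T$, $\F$, $\W$ are as in Section
\ref{sec:wide}. Thus $FY$ and $GY$ lie in $\W$ for $Y\in\sX$. By \eqref{eq:E} and
\eqref{eq:ext},
\begin{equation}\label{eq:perp}
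 Z\in\nc\sX\quad\Longleftrightarrow\quad\Hom(FZ,\W)=0=\Hom(\W,GZ).
\end{equation}

\begin{Lemma}\label{lem:split}
Let $\sX$ be thick and let $X\in\C$.
\begin{enumerate}
\item[(a)] If $FX$ has a left $\W$-approximation, then $\oF X\in\W$. If $GX$ has
a right $\W$-approximation, then $\oG X\in\W$.
\item[(b)] If $\oF X$ and $\oG X$ lie in $\W$, then $X$ is the direct sum of an
object of $\sX$ and an object of $\nc\sX$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By duality we need only prove the first statement. Let $FX\to W$ be a left
approximation. Its image is $\oF X$, since each module in $\F$ embeds in an
object of $\W$. We may assume that no proper subobject of $W$ contains the image.
Then $\Hom(W,L)\to\Hom(\oF X,L)$ is bijective for all $L\in\W$.

Let $U\in\W$ be the largest submodule of $\oF X$ in $\T$, and put $N=\oF X/U$ and
$W'=W/U$. Then $\Hom(\T,N)=0$, and $\Hom(W',L)\to\Hom(N,L)$ is bijective for all
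$L\in\W$. By \eqref{eq:E}, the natural map $E(Y,N)\to E(Y,W')$ is bijective for
all $Y\in\sX$.

Let $Y\in\sX$ and $o\in E(Y,W')$. Since $W'\in\T$, Lemma \ref{lem:ghost} gives a
morphism $b:Z\to Y$ in $\sX$ such that $E(b,W')$ kills $o$ and $E(b,N)$ is
injective. Hence $o=0$. So $\Hom(W',GY)=0$ for all $Y\in\sX$, which forces
$W'=0$. Thus $\oF X=W$.

(b) Choose $Y\in\sX$ and $\xi:Y\to\Sigma X$ such that $F\xi$ has image $\oG X$.
Form a triangle $X\xrightarrow{h_0}X_1\to Y\xrightarrow{\xi}\Sigma X$. Then
$\oG h_0=0$, and there is an exact sequence $FX\to FX_1\to\Ker F\xi\to0$ with
$\Ker F\xi\in\W$. So $\oF X_1$ is an extension of a quotient of $\Ker F\xi$ by a
quotient of $\oF X$. Hence it lies in $\T$.

Choose a surjection $FY_1\to\oF X_1$ with $Y_1\in\sX$. The kernel $M$ of
$FX_1\to\oF X_1$ satisfies $E(Y_1,M)\cong D\Hom(M,GY_1)=0$. By \eqref{eq:six},
the surjection lifts to a map $Fg$, where $g:Y_1\to X_1$. Complete $g$ to a
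triangle $Y_1\to X_1\xrightarrow{h_1}X_2\to\Sigma Y_1$. Then $\oF h_1=0$.

Lemma \ref{lem:kill} and $\Sigma\sX=\sX$ now give $\Hom(\sX,h_1h_0)=0$. The cone
of $h_1h_0$ lies in $\sX$, so $X$ has a right $\sX$-approximation. By Wakamatsu's
lemma (see the proof of \cite[Proposition 2.3]{IY}), the cone $Z$ of a minimal one
satisfies $\Hom(\sX,Z)=0$. That is, $Z\in\nc\sX$, and so the approximation
triangle splits.
\end{proof}

The next lemma is essentially a theorem of Fei \cite{Fei}. We include its
derivation from the following theorem on non-commutative rank \cite{FR,IQS}. If
$\mathcal{A}\subseteq\Hom_k(V,V')$ is a space of linear maps between finite
dimensional vector spaces, then for some $n\ge1$ there is a
$\psi\in\mathcal{A}\otimes M_n(k)$ with
\[
 \dim\Ker\psi=n\max_{U\subseteq V}(\dim U-\dim\mathcal{A}U).
\]

\begin{Lemma}\label{lem:rank}
Let $X\in\C$ and let $M_1,\dots,M_s$ be modules. There are $n\ge1$ and $X'\in\C$
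with $\theta_{X'}=n\theta_X$ such that the following holds. If $M_i'\subseteq M_i$
maximizes $\theta_X$ among the submodules of $M_i$, then each map $FX'\to M_i$ has
its image in $M_i'$, each map $M_i\to GX'$ vanishes on $M_i'$, and
\[
 \hom(M_i,GX')=-n\theta_X(M_i/M_i').
\]
\end{Lemma}

\begin{proof}
Put $M=\bigoplus M_i$. Let $\mathcal{A}$ consist of the maps
$\Hom(P_0^X,M)\to\Hom(P_1^X,M)$ induced by $\Hom(P_1^X,P_0^X)$. Given a subspace
$U\subseteq\Hom(P_0^X,M)$, let $M'$ be the sum of the images of its elements. Then
$\mathcal{A}U=\Hom(P_1^X,M')$, so $\dim U-\dim\mathcal{A}U\le\theta_X(M')$. The
quoted theorem thus gives a morphism $T_1^n\to T_0^n$ whose cone $X'$ satisfies
\[
 \sum_i\hom(FX',M_i)\le n\max_{M'\subseteq M}\theta_X(M')=n\sum_i\theta_X(M_i').
\]
On the other hand, $\hom(FX',M_i)\ge\hom(FX',M_i')\ge n\theta_X(M_i')$ for each
$i$. So all these inequalities are equalities. This gives the first claim and the
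formula. The remaining claim follows from the formula and the inequality
$\hom(M_i/M_i',GX')\ge-n\theta_X(M_i/M_i')$.
\end{proof}

\begin{Proposition}\label{prop:stable}
Let $\sX$ be thick and finitely generated. Let $S$ be a simple object of $\W$, and
let $N$ be a submodule with $0\ne N\ne S$. Then $\theta_Z(N)<0$ for some
$Z\in\nc\sX$.
\end{Proposition}

\begin{proof}
Choose $X\in\sX$ such that $S$ embeds in $GX$ and each simple object of $\W$ is a
quotient of $FX$. We use the filtration of Section \ref{sec:wide} for the single
weight $\theta=\theta_X$. Let $c$ be as in Lemma \ref{lem:bounded}, and at least
the Loewy length of $GX$.

For $L\in\W$, the subobjects $L^+$ and $L^{\ge}$ maximize $\theta$ even among all
submodules. Indeed, let $L'$ be the smallest maximizing submodule. Each non-zero
quotient of $L'$ has $\theta>0$, and so receives a non-zero map from $FX$. Hence
$L'\in\T$, and $L'$ is a subobject.

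Let $\W_j$ consist of the objects of Loewy length at most $j$. It has finitely many
simple objects and finite dimensional $\Ext^1$-spaces, so it is equivalent to the
module category of a finite dimensional algebra \cite{Gabriel73}. In particular,
for each module $M$ the left exact functors $\Hom(M,-)$ and $\Hom(-,M)$ on $\W_j$
are representable. Let $K\in\W_c$ represent $\Hom(N,-)$ on $\W_c$. Let $P$ be a
projective generator and $J$ an injective cogenerator of $\W_{c+1}$. Apply Lemma
\ref{lem:rank} to $X$ and the modules $K,P,J$, obtaining $n$ and $X'$.

We claim that each map $FX'\to W$ with $W\in\W$ has its image in $\soc^cW$. We may
assume that no proper subobject of $W$ contains the image. The object
$W/\rad^{c+1}W$ embeds in a power of $J$, and each map $FX'\to J$ has its image in
$J^+\in\W_c$. So $W/\rad^{c+1}W\in\W_c$. This means that $\rad^cW=0$, and the claim
is proved. Dually, using $P$, each map $W\to GX'$ vanishes on $\rad^cW$.

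It follows that $FX'$ has a left and $GX'$ a right $\W$-approximation. By Lemma
\ref{lem:split} we have $X'=X_1\oplus Z$ with $X_1\in\sX$ and $Z\in\nc\sX$. The dual
claim, applied to the inclusion $GX_1\to GX'$, shows that $GX_1\in\W_c$.

Since $S$ is simple, $\Hom(\W,N)=0$. Let $K'\subseteq K$ be a submodule maximizing
$\theta$. Using \eqref{eq:perp} and Lemma \ref{lem:rank} we get
\begin{align*}
 \theta_X(N)&=-\hom(N,GX)=-\hom(K,GX),\\
 \theta_{X_1}(N)&=-\hom(K,GX_1)=-\hom(K,GX')=n\theta_X(K/K').
\end{align*}
As $\theta_Z=n\theta_X-\theta_{X_1}$, this yields
\[
 -\tfrac1n\,\theta_Z(N)=\big(\hom(K,GX)-\hom(K/K',GX)\big)+\hom(FX,K/K').
\]
Both summands on the right are non-negative. If $K'=K$, then the first one equals
$\hom(N,GX)$, which is positive. If $K'\ne K$, then some composition factor of $K$
in $\W$ has a non-zero map to $K/K'$. That factor is a quotient of $FX$, so the
second summand is positive.
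\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ncnc}]
Put $\sX=\langle Y\rangle$, so that $\nc Y=\nc\sX$. Let $\sX$ correspond to
$(I,\sD)$ under Theorem \ref{thm:main}. Then $\sD$ is the extension closure of $Y$
in $\C_I$, and $\nc\nc\sX$ corresponds to $(I,\nc\nc\sD)$. Replacing $\C$ by $\C_I$,
we may assume that $\sX$ is thick. We must show that each $X\in\nc\nc\sX$ lies in
$\sX$.

Consider
\[
 \W'=\{\,L\in\fmod\Lambda\mid\Hom(FZ,L)=0=\Hom(L,GZ)\text{ for each }Z\in\nc\sX\,\}.
\]
This subcategory is wide by \eqref{eq:six}, and it contains $\W$ by
\eqref{eq:perp}. It also contains $FX$ and $GX$, because $F$ is full and $\nc\sX$ is
thick. Each $\theta_Z$ with $Z\in\nc\sX$ vanishes on $\W'$. By Proposition
\ref{prop:stable}, the simple objects of $\W$ therefore remain simple in $\W'$. So
$\W$ is closed under subobjects and quotients in $\W'$.

Now $\oF X$ is the image of a map from $FX$ to an object of $\W$, and $\oG X$ is the
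image of a map from an object of $\W$ to $GX$. Hence both lie in $\W$. Lemma
\ref{lem:split}(b) gives $X=X_1\oplus Z$ with $X_1\in\sX$ and $Z\in\nc\sX$. Then $Z$
lies in the core of the thick subcategory $\nc\sX$, so $Z=0$.
\end{proof}

\section{Cluster categories of acyclic quivers}
\label{sec:acyclic}

In this section we make the classification explicit for the cluster category $\C_Q$
of a finite quiver $Q$ without oriented cycles \cite{BMRRT}.

The reduction of such a category at an indecomposable rigid object is again the
cluster category of a hereditary algebra; see \cite[Theorem 3.3]{FG}. By iteration,
for each rigid $I$ there is an acyclic quiver $Q_I$ with
$(\C_Q)_I\simeq\C_{Q_I}$. This category is the direct sum of the categories
$\C_{Q'}$, where $Q'$ runs through the connected components of $Q_I$.

\begin{Theorem}\label{thm:acyclic}
The extension-closed subcategories $\sX$ of $\C_Q$ are in bijection with the
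following data: a basic rigid object $I$ and, for each connected component $Q'$ of
$Q_I$, one of
\begin{enumerate}
\item[(i)] the zero subcategory of $\C_{Q'}$,
\item[(ii)] the whole of $\C_{Q'}$,
\item[(iii)] if $Q'$ is extended Dynkin, a non-empty set of tubes of $\C_{Q'}$.
\end{enumerate}
The subcategory $\sX$ is a torsion class if and only if {\rm(iii)} is never chosen.
It satisfies $\sX=\nc\nc\sX$ if and only if the set of all tubes is never chosen.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:main} we have to find the thick subcategories $\sD$ of $\C_Q$ for
connected $Q$. Take $T=kQ$. The Auslander-Reiten quiver of $\C_Q$ consists of the
transjective component, which contains the summands of $T$, and the regular components
of $\fmod kQ$. The translation $\tau$ is $\Sigma$, so $\sD$ is a union of components.
If it contains $T$, then $\sD=\C_Q$. Otherwise it consists of regular modules. This
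settles the Dynkin case, which is also contained in \cite{Koehler}.

Let $Q$ be extended Dynkin. There are no extensions between different tubes. Each tube
contains a sincere module, so no transjective indecomposable is orthogonal to a tube.
Hence $\nc$ sends a non-empty set of tubes to the complementary set. In particular each
proper set of tubes is thick. So is the set of all tubes, since any two of its objects
involve only finitely many tubes.

Let $Q$ be wild, and suppose that $\sD\ne0$ consists of regular modules. By Lemma
\ref{lem:fg} and Theorem \ref{thm:main}, it contains a non-zero finitely generated
thick subcategory $\sX$. The category $\W(\sX)$ consists of the images of maps between
modules in $\sX$, and these images are regular. The functors $\tau^{\pm1}$ are inverse
equivalences on regular modules, and they preserve short exact sequences of such
modules. Since $\W(\sX)$ is wide and $\tau\sX=\sX$, they restrict to equivalences of
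$\W(\sX)$. Thus $\tau$ permutes its simple objects, which are finite in number by Lemma
\ref{lem:simples}. But a connected wild quiver has no non-zero $\tau$-periodic modules
\cite{Ringel}, a contradiction.

For the last two assertions, note that a non-empty set of tubes is never a direct
factor. It is fixed by $\nc\nc$ unless it is the set of all tubes, which $\nc\nc$ sends
to the whole category.
\end{proof}

\section{Counting extension-closed subcategories}
\label{sec:counting}

We now turn to the case of finitely many rigid objects. Here the three conditions from
the introduction agree, however many indecomposable objects $\C$ has. Let $b(I)$ be the
number of indecomposable direct factors of $\C_I$.

\begin{Proposition}
The category $\C$ has finitely many extension-closed subcategories if and only if it has
finitely many basic rigid objects up to isomorphism. In this case each extension-closed
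subcategory is a torsion class, and their number is $\sum_I2^{b(I)}$, where $I$ runs
through the basic rigid objects.
\end{Proposition}

\begin{proof}
One implication holds because $\add I$ is extension-closed for rigid $I$. Conversely,
suppose that there are finitely many basic rigid objects. Then $\Lambda$ is $\tau$-tilting
finite \cite[Section 4]{AIR}, so each wide subcategory of $\fmod\Lambda$ is functorially
finite \cite[Section 3]{MS}. By Lemma \ref{lem:split}, each thick subcategory of $\C$ is a
direct factor. The same applies to each $\C_I$. Now use Theorem \ref{thm:main} and
\cite{ZZ}.
\end{proof}

Finally, let $k$ have characteristic zero, and let $\mathfrak{m}$ be the maximal ideal of
$k[[x,y]]$. Let $f_1,\dots,f_n\in\mathfrak{m}\setminus\mathfrak{m}^2$ be pairwise
non-associate. For a non-empty subset $B$ of $\{1,\dots,n\}$ put
\[
 f_B=\prod_{i\in B}f_i,\qquad R_B=k[[x,y,u,v]]/(uv-f_B),\qquad R=R_{\{1,\dots,n\}}.
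\]
The stable category $\uCM R$ of maximal Cohen-Macaulay modules is Hom-finite and
2-Calabi-Yau, and it has a cluster tilting object \cite{BIKR}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \cite{BIKR,IW}, the basic rigid objects of $\uCM R$ correspond bijectively to the
ordered set partitions $(B_1,\dots,B_m)$ of $\{1,\dots,n\}$. The object belonging to such a
partition is the direct sum of the ideals $(u,f_{B_1\cup\dots\cup B_j})$ for $1\le j<m$. By
\cite{IW}, the reduction at this object is $\bigoplus_j\uCM R_{B_j}$.

If $|B|=1$, then $R_B$ is regular and $\uCM R_B=0$. If $|B|\ge2$, then $R_B$ is an isolated
hypersurface singularity, so $\uCM R_B$ has exactly two thick subcategories
\cite{Takahashi}. By Theorem \ref{thm:main}, the number $e_n$ therefore counts the ordered
set partitions of $\{1,\dots,n\}$ in which each block of size at least two is given one of
two colours. A single block has exponential generating function
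$\beta(z)=z+2(e^z-1-z)$. Sequences of blocks are counted by
\[
 \frac{1}{1-\beta(z)}=\frac{1}{3+z-2e^z}.\qedhere
\]
\end{proof}

By Kn\"orrer periodicity the same count holds for the curves $k[[x,y]]/(f_1\cdots f_n)$. The
values $e_2=4$ and $e_3=20$ are the sizes of two of the four posets which Iima and Takahashi
\cite{IT} obtained by direct computation. For $n\ge4$ the rings have infinite Cohen-Macaulay
type.

\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math.
150 (2014), 415--452.

\bibitem{BKT} P. Baumann, J. Kamnitzer, P. Tingley, \emph{Affine Mirkovi\'c-Vilonen
polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. 120 (2014), 113--205.

\bibitem{BIRS} A. B. Buan, O. Iyama, I. Reiten, J. Scott, \emph{Cluster structures for
2-Calabi-Yau categories and unipotent groups}, Compos. Math. 145 (2009), 1035--1079.

\bibitem{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, \emph{Tilting theory
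and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

\bibitem{BIKR} I. Burban, O. Iyama, B. Keller, I. Reiten, \emph{Cluster tilting for
one-dimensional hypersurface singularities}, Adv. Math. 217 (2008), 2443--2484.

\bibitem{CN} C. Cummings, D. Nkansah, \emph{Codistinguished abelian subcategories},
arXiv:2606.22130.

\bibitem{DF} H. Derksen, J. Fei, \emph{General presentations of algebras}, Adv. Math. 278
(2015), 210--237.

\bibitem{Fei} J. Fei, \emph{Tropical $F$-polynomials and general presentations},
arXiv:1911.10513.

\bibitem{FR} M. Fortin, C. Reutenauer, \emph{Commutative/noncommutative rank of linear
matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004), B52f.

\bibitem{FG} C. Fu, S. Geng, \emph{On cluster-tilting graphs for hereditary categories},
arXiv:1811.04735.

\bibitem{Gabriel62} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France
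90 (1962), 323--448.

\bibitem{Gabriel73} P. Gabriel, \emph{Indecomposable representations II}, Symposia
Mathematica XI, Academic Press, 1973, 81--104.

\bibitem{Garcia} M. Garcia, \emph{On thick subcategories of the category of projective
presentations}, arXiv:2303.05226.

\bibitem{HJR-A} T. Holm, P. J\o rgensen, M. Rubey, \emph{Ptolemy diagrams and torsion pairs
in the cluster category of Dynkin type $A_n$}, arXiv:1010.1184.

\bibitem{HJR-T} T. Holm, P. J\o rgensen, M. Rubey, \emph{Torsion pairs in cluster tubes},
arXiv:1207.3206.

\bibitem{HJR-D} T. Holm, P. J\o rgensen, M. Rubey, \emph{Ptolemy diagrams and torsion pairs
in the cluster categories of Dynkin type $D$}, arXiv:1303.1684.

\bibitem{IT} K. Iima, R. Takahashi, \emph{Extension-closed subcategories over hypersurfaces
of finite or countable CM-representation type}, arXiv:2505.04872.

\bibitem{IQS} G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, \emph{Non-commutative Edmonds' problem
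and matrix semi-invariants}, Comput. Complexity 26 (2017), 717--763.

\bibitem{IW} O. Iyama, M. Wemyss, \emph{Reduction of triangulated categories and maximal
modification algebras for $cA_n$ singularities}, arXiv:1304.5259.

\bibitem{IY} O. Iyama, Y. Yoshino, \emph{Mutation in triangulated categories and rigid
Cohen-Macaulay modules}, Invent. Math. 172 (2008), 117--168.

\bibitem{JS} D. A. Jorgensen, L. M. \c{S}ega, \emph{Nonvanishing cohomology and classes of
Gorenstein rings}, Adv. Math. 188 (2004), 470--490.

\bibitem{KR} B. Keller, I. Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably
Calabi-Yau}, Adv. Math. 211 (2007), 123--151.

\bibitem{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{Koehler} C. K\"ohler, \emph{Thick subcategories of finite algebraic triangulated
categories}, arXiv:1010.0146.

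\bibitem{MS} F. Marks, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Torsion classes, wide subcategories
and localisations}, Bull. London Math. Soc. 49 (2017), 405--416.

\bibitem{Ng} P. Ng, \emph{A characterization of torsion theories in the cluster category of
Dynkin type $A_\infty$}, arXiv:1005.4364.

\bibitem{Palu} Y. Palu, \emph{Cluster characters for 2-Calabi-Yau triangulated categories},
Ann. Inst. Fourier 58 (2008), 2221--2248.

\bibitem{Ringel} C. M. Ringel, \emph{Finite dimensional hereditary algebras of wild
representation type}, Math. Z. 161 (1978), 235--255.

\bibitem{Takahashi} R. Takahashi, \emph{Classifying thick subcategories of the stable category
of Cohen-Macaulay modules}, Adv. Math. 225 (2010), 2076--2116.

\bibitem{ZZZ} J. Zhang, Y. Zhou, B. Zhu, \emph{Cotorsion pairs in the cluster category of a
marked surface}, arXiv:1205.1504.

\bibitem{ZZ} Y. Zhou, B. Zhu, \emph{T-structures and torsion pairs in a 2-Calabi-Yau
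triangulated category}, J. London Math. Soc. 89 (2014), 213--234; arXiv:1210.6424.

\end{thebibliography}

\end{document}
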